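\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hp}{{\rm H}^+_N}
\newcommand{\hh}{{\rm H}}
\newcommand{\Vh}{\mathcal{V}_{\rm H}(c)}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the quantum Heisenberg vertex algebra]{On the quantum Heisenberg vertex algebra of Butorac and Ko\v{z}i\'{c}}
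\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Butorac and Ko\v{z}i\'{c} which attaches a quantum vertex algebra of Heisenberg type to the Yang $R$-matrix. The axioms are checked on exponentials with square-zero parameters, where the braiding acts by a scalar. The same method recovers their description of modules in terms of the deformed Heisenberg algebra.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}\label{intro}

Quantum vertex algebras, in the sense of Etingof and Kazhdan \cite{EK}, are deformations of the vertex algebras of Borcherds \cite{B1} in which locality holds up to a unitary solution $\Sc(z)$ of the Yang--Baxter equation. Butorac and Ko\v{z}i\'{c} \cite[Thm.~2.10]{BK} used the Yang $R$-matrix to define such a structure on a completed polynomial algebra $\hp$. Its diagonal part $\Vh$ deforms the Heisenberg vertex algebra, and they identified the $\Vh$-modules with the restricted level $c$ modules for a deformed Heisenberg algebra $\hh(C)$; see \cite[Thms.~3.7, 3.8]{BK}. Other deformed Heisenberg algebras had been related to quantum vertex algebras by Li \cite{Li}.

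In \cite{BK}, the vertex operators and the braiding are sums over matchings. One first has to show that the vertex operator map is well defined. The Yang--Baxter equation, unitarity, weak associativity and $\Sc$-locality are then obtained one at a time, by composing these sums and tracking their terms, while the hexagon identity is deduced from the general theory. In this paper, we avoid all computations with such sums. We have $\hp=\Sym(L)[[h]]$ for a vector space $L$ with a translation operator $D$, and the $R$-matrix provides a bilinear pairing $\pr{\cdot}{\cdot}_z$ on $L$. If $a,b$ are combinations of elements of $L$ with square-zero coefficients, the entire structure is given by
\begin{equation}\label{introeq}
Y(e^a,z)\,e^b=\exp\big(\pr{a}{b}_z+e^{zD}a+b\big),\qquad
\Sc(z)(e^a\ot e^b)=e^{\pr{b}{a}_{-z}-\pr{a}{b}_z}\,e^a\ot e^b .
\end{equation}
Both maps send exponentials to multiples of exponentials, so each axiom comes down to a comparison of two exponents.

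In Section \ref{sec2}, we prove \cite[Thm.~2.10]{BK} in this way. The argument, which occupies Subsection \ref{subsec24}, recovers the explicit formulae of \cite{BK} and verifies every axiom directly, including the hexagon identity. It uses no results on (quantum) vertex algebras. In Section \ref{sec3}, which is not needed for that theorem, we derive the equivalence of modules from \eqref{introeq} and the basic properties of the formal delta function.

Finally, let us indicate where the ingredients come from. The closest earlier work is the bicharacter construction of Borcherds \cite{B2}, as developed by Anguelova and Bergvelt \cite{AB}. Anguelova \cite[Sect.~3]{A} observed that translation invariant bicharacters produce Etingof--Kazhdan quantum vertex algebras, and a related construction by vertex bialgebras is due to Jing, Kong, Li and Tan \cite{JKLT}. The maps \eqref{introeq} are those attached to the bicharacter generated by $\pr{\cdot}{\cdot}_z$, cf.\ \cite[Ex.~2.8]{B2}, so we claim no new construction. A proof along the lines of \cite{AB,A} goes through the convolution group of bicharacters, computations with iterated coproducts and the theory of $H_D$-quantum vertex algebras, after which the result still has to be matched with the formulae of \cite{BK}. The square-zero parameters make the first three steps unnecessary and also carry out the last one. What remains is the computation for a twisted group ring, which is Borcherds' motivating example and is familiar from lattice vertex operators \cite{FLM}. The use of commuting square-zero variables to encode permanents and matchings is a standard combinatorial device; see, e.g., \cite{FM}.

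\section{Quantum vertex algebras}\label{sec2}

In Subsections \ref{subsec21} and \ref{subsec22}, we recall the data of \cite{BK} and express it through a bilinear pairing. The main theorem is stated in Subsection \ref{subsec23} and proved in Subsection \ref{subsec24}.

\subsection{Creation and annihilation operators}\label{subsec21}

A $\CC[[h]]$-module is {\em topologically free} if it has the form $V=V_0[[h]]$ for a complex space $V_0$. In that case we write
$$
V((z_1,\ldots,z_n))_h=V_0[[z_1,\ldots,z_n]][z_1^{-1},\ldots,z_n^{-1}][[h]],\qquad V[z^{-1}]_h=V_0[z^{-1}][[h]].
$$
Tensor products of $\CC[[h]]$-modules are $h$-adically completed. A negative power of a sum of variables is expanded in nonnegative powers of all summands but the first.

Fix an integer $N\geqslant 2$ and $c\in\CC$. Let $I$ and $P$ be the identity and the flip on $\CC^N\ot\CC^N$, and let $R(u)=I-hu^{-1}P$ be the Yang $R$-matrix. Following \cite{BK}, set
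$$
S(u)=h^{-2}\big(G(u)R(u)R(-u-hc)-I\big),
$$
where the scalar series $G(u)$ is chosen so that both partial traces of $S(u)$ vanish. Since $R(u)R(-u-hc)=I-\frac{h^2(I+cP)}{u(u+hc)}$, this means that $G(u)^{-1}=1-\frac{h^2(1+c/N)}{u(u+hc)}$ and
\begin{equation}\label{sofu}
S(u)=\frac{c\,(I/N-P)}{u^2+hcu-h^2(1+c/N)}\in(\End\CC^N)^{\ot 2}[u^{-1}][[h]].
\end{equation}
We shall only need the following properties of this series:
\begin{equation}\label{sprop}
\tr_1S(u)=\tr_2S(u)=0,\qquad S_{21}(u)=S_{12}(u),\qquad S(u)\equiv S(-u)\mod h.
\end{equation}
Here and below, the subscripts of a matrix indicate the copies of $\End\CC^N$ which it occupies.

Let $L$ be the complex space spanned by $x_{ij}^{(-r)}$, where $i,j=1,\ldots,N$ and $r\geqslant1$, subject to the relations $x_{11}^{(-r)}+\ldots+x_{NN}^{(-r)}=0$. Define
$$
\hp=\Sym(L)[[h]],\qquad x^+(u)=\sum_{i,j=1}^N e_{ij}\ot x_{ij}^+(u),\qquad x_{ij}^+(u)=\sum_{r\geqslant1}x_{ij}^{(-r)}u^{r-1},
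$$
where $e_{ij}$ are the matrix units. Let $D$ be the derivation of $\hp$ given by $Dx^+(u)=\frac{d}{du}x^+(u)$, so that $x_{ij}^+(u)=e^{uD}x_{ij}^{(-1)}$. As the partial traces of $S$ vanish, the coefficients of the matrix entries of
\begin{equation}\label{pairing}
\pr{x_1^+(u)}{x_2^+(v)}_z=-S_{12}(z+u-v)
\end{equation}
define a bilinear map $\pr{\cdot}{\cdot}_z\colon L\times L\to\CC[z^{-1}][[h]]$. By Taylor's formula,
\begin{equation}\label{taylor}
\pr{e^{tD}a}{b}_z=\pr{a}{b}_{z+t}\qquad\text{and}\qquad\pr{a}{e^{tD}b}_z=\pr{a}{b}_{z-t}.
\end{equation}

The creation operators $x_{ij}^+(u)$ act on $\hp$ by multiplication. The annihilation operator $x_{ij}^-(u)\colon\hp\to\hp[u^{-1}]_h$ is the $\CC[[h]]$-linear derivation which sends $b\in L$ to $\pr{x_{ij}^{(-1)}}{b}_u$. By the Leibniz rule, the matrix $x^-(u)$ of these operators satisfies $x^-(u)1=0$ and
$$
x_0^-(u_0)\,x_1^+(u_1)\cdots x_n^+(u_n)=-\sum_{p=1}^nS_{0p}(u_0-u_p)\prod_{l\neq p}x_l^+(u_l),
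$$
which is its definition in \cite{BK}. Put $x(u)=x^+(u)+x^-(u)$.

A {\em matching} of $\{1,\ldots,n\}$ is a set $M$, possibly empty, of mutually disjoint pairs $(p,q)$ with $1\leqslant p<q\leqslant n$. Let $M'$ be the set of indices which occur in no pair of $M$. Define
\begin{equation}\label{normaln}
x_{[n]}(u_1,\ldots,u_n)=\sum_M\ \prod_{(p,q)\in M}S_{pq}(u_p-u_q)\prod_{l\in M'}x_l(u_l),
\end{equation}
where $M$ runs over all matchings and $l$ increases from left to right in the last product.

\subsection{Braiding map}\label{subsec22}

Let $T(z)=S(z)-S(-z)$. The braiding of \cite{BK} is prescribed, for all $n,m\geqslant0$, by
\begin{align}
&\Sc(z)\big(x_1^+(u_1)\cdots x_n^+(u_n)\ot x_{n+1}^+(u_{n+1})\cdots x_{n+m}^+(u_{n+m})\big)\nonumber\\
&\qquad=\sum_M\ \prod_{(p,q)\in M}T_{pq}(z+u_p-u_q)\prod_{l\in M',\,l\leqslant n}x_l^+(u_l)\ot\prod_{l\in M',\,l>n}x_l^+(u_l).\label{es}
\end{align}
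Here $M$ runs over the matchings of $\{1,\ldots,n+m\}$ all of whose pairs satisfy $p\leqslant n<q$, and the sign $\ot$ separates two copies of $\hp$. The existence of such a map will be proved along with the theorem. The corresponding pairing on $L$ is
\begin{equation}\label{tau}
\tau(a,b)_z=\pr{b}{a}_{-z}-\pr{a}{b}_z .
\end{equation}
Indeed, \eqref{sprop} and \eqref{pairing} give
\begin{equation}\label{tauT}
\tau\big(x_1^+(u),x_2^+(v)\big)_z=T_{12}(z+u-v)\equiv0\mod h.
\end{equation}

\subsection{Quantum vertex algebra \texorpdfstring{$\hp$}{HN+}}\label{subsec23}

We use the definition from \cite{EK} in the form given in \cite[Def.~2.8]{BK}.

\begin{defn}\label{qva}
A {\em quantum vertex algebra} consists of a topologically free $\CC[[h]]$-module $V$, a vector $\vac\in V$ and $\CC[[h]]$-module maps
$$
Y(z)\colon V\ot V\to V((z))_h\qquad\text{and}\qquad\Sc(z)\colon V\ot V\to V\ot V\ot\CC((z))[[h]]
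$$
with the following properties, where $Y(\xi,z)\eta=Y(z)(\xi\ot\eta)$.
\begin{enumerate}[(1)]
\item {\em Vacuum axioms:} $Y(\vac,z)\xi=\xi$ and $Y(\xi,z)\vac\in\xi+zV[[z]]$ for all $\xi\in V$.
\item We have $\Sc=1+O(h)$, the {\em unitarity} $\Sc_{21}(z)=\Sc(-z)^{-1}$ and the {\em Yang--Baxter equation}
$$
\Sc_{12}(z_1)\Sc_{13}(z_1+z_2)\Sc_{23}(z_2)=\Sc_{23}(z_2)\Sc_{13}(z_1+z_2)\Sc_{12}(z_1).
$$
\item {\em Shift condition:} $[\mathcal D\ot1,\Sc(z)]=-\frac{d}{dz}\Sc(z)$, where $\mathcal D\xi$ is the coefficient of $z$ in $Y(\xi,z)\vac$.
\item {\em Hexagon identity:} $\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2)$.
\item {\em Weak associativity:} given $\xi,\eta,\zeta\in V$ and $k\geqslant0$, there is $s\geqslant0$ such that
$$
(z_0+z_2)^s\,Y(\xi,z_0+z_2)Y(\eta,z_2)\zeta\equiv(z_0+z_2)^s\,Y(Y(\xi,z_0)\eta,z_2)\zeta\mod h^k.
$$
\item {\em $\Sc$-locality:} given $\xi,\eta\in V$ and $k\geqslant0$, there is $r\geqslant0$ such that for all $\zeta\in V$
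\begin{align*}
&(z_1-z_2)^r\,Y(z_1)(1\ot Y(z_2))\big(\Sc(z_1-z_2)(\xi\ot\eta)\ot\zeta\big)\\
&\qquad\equiv(z_1-z_2)^r\,Y(\eta,z_2)Y(\xi,z_1)\zeta\mod h^k.
\end{align*}
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Thm.~2.10]{BK}}]\label{mainthm}
For every $c\in\CC$, the module $\hp$ carries exactly one quantum vertex algebra structure with vacuum vector $\vac=1$, braiding \eqref{es} and vertex operators
\begin{equation}\label{ymap}
Y\big(x_1^+(u_1)\cdots x_n^+(u_n),z\big)=x_{[n]}(z+u_1,\ldots,z+u_n).
\end{equation}
\end{thm}

The proof will also show that the substitution on the right-hand side of \eqref{ymap} is well defined.

\subsection{A proof of Theorem \ref{mainthm}}\label{subsec24}

Uniqueness is clear, because \eqref{es} and \eqref{ymap} prescribe both maps on monomials, whose $\CC[[h]]$-span is $h$-adically dense.

To prove existence, adjoin to the scalars commuting parameters $\ep_1,\ep_2,\ldots$ with $\ep_p^2=0$, finitely many in each computation, and extend all maps linearly over them. From now on, the letters $a,b,d$ stand for finite sums of the form $a=\sum_{p\in A}\ep_pa_p$ with $a_p\in L$, and different letters involve disjoint sets of parameters. Then
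$$
e^a=\prod_{p\in A}(1+\ep_pa_p),
$$
so the coefficient of $\prod_{p\in J}\ep_p$ in $e^a$ is $\prod_{p\in J}a_p$ for every $J\subseteq A$. In particular, every monomial is a coefficient of some $e^a$.

\begin{lem}\label{deflem}
There are $\CC[[h]]$-module maps $Y(z)$ and $\Sc(z)$ from $\hp\ot\hp$ to $\hp((z))_h$ and $(\hp\ot\hp)[z^{-1}]_h$, respectively, such that for all $a,b$
\begin{align}
Y(e^a,z)\,e^b&=e^{\pr{a}{b}_z}\exp\big(e^{zD}a+b\big),\label{Yexp}\\
\Sc(z)(e^a\ot e^b)&=e^{\tau(a,b)_z}\,e^a\ot e^b.\label{Sexp}
\end{align}
These identities remain true if $a_p,b_q$ are power series in further variables with coefficients in $L$.
\end{lem}

\begin{proof}
On either right-hand side, take the coefficient of a product of $n$ parameters from $a$ and $m$ parameters from $b$. It involves only the corresponding vectors $a_p$ and $b_q$, and it is linear in each of them. It is unaffected by relabelling the parameters, so it is symmetric in the $a_p$ and in the $b_q$. Hence it defines a linear map on $\Sym^n(L)\ot\Sym^m(L)$ which depends only on $n$ and $m$. Sum these maps over $n,m\geqslant0$ and extend the result $h$-adically. The last assertion follows from multilinearity.
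\end{proof}

\begin{lem}\label{idlem}
The maps from Lemma \ref{deflem} satisfy \eqref{es} and \eqref{ymap}.
\end{lem}

\begin{proof}
Fix a matrix entry $e_{i_1j_1}\ot e_{i_2j_2}\ot\cdots$, write $g_p=x_{i_pj_p}^{(-1)}$ and $g_p(t)=x_{i_pj_p}(t)$, and put $a=\sum_{p=1}^n\ep_pe^{u_pD}g_p$. Observe that a product of terms $\ep_p\ep_q$ with $p<q$ is nonzero exactly when the pairs $(p,q)$ form a matching. Hence, by \eqref{tauT}, the chosen entry of \eqref{es} is the coefficient of $\ep_1\cdots\ep_{n+m}$ in \eqref{Sexp} for $b=\sum_{q=n+1}^{n+m}\ep_qe^{u_qD}g_q$.

For the same reason, the chosen entry of $x_{[n]}(t_1,\ldots,t_n)$ is the coefficient of $\ep_1\cdots\ep_n$ in
\begin{equation}\label{E}
E=\exp\Big(-\sum_{p<q}\ep_p\ep_q\pr{g_p}{g_q}_{t_p-t_q}\Big)\big(1+\ep_1g_1(t_1)\big)\cdots\big(1+\ep_ng_n(t_n)\big).
\end{equation}
Now let $b$ be arbitrary. As the annihilation operators are derivations, we have
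$$
\big(1+\ep_pg_p(t_p)\big)e^b=e^{\ep_p\pr{g_p}{b}_{t_p}}\exp\big(\ep_pe^{t_pD}g_p+b\big).
$$
Apply this for $p=n,\ldots,1$ in turn. When the $p$-th factor acts, $b$ has been replaced by $b+\sum_{q>p}\ep_qe^{t_qD}g_q$. By \eqref{taylor}, the new summands contribute $\sum_{q>p}\ep_p\ep_q\pr{g_p}{g_q}_{t_p-t_q}$ to the scalar exponent. These contributions cancel the first factor of \eqref{E}, so that
$$
E\,e^b=\exp\Big(\sum_{p=1}^n\ep_p\pr{g_p}{b}_{t_p}\Big)\exp\Big(\sum_{p=1}^n\ep_pe^{t_pD}g_p+b\Big).
$$
This lies in $\hp((t_1,\ldots,t_n))_h$, so we may substitute $t_p=z+u_p$. By \eqref{taylor} and \eqref{Yexp}, the result is $Y(e^a,z)e^b$. The coefficient of $\ep_1\cdots\ep_n$ gives \eqref{ymap}.
\end{proof}

\begin{lem}\label{axlem}
The maps from Lemma \ref{deflem} satisfy conditions (1)--(6) of Definition \ref{qva}.
\end{lem}

\begin{proof}
Modulo $h^k$, each element of $\hp$ is a finite $\CC[h]$-linear combination of monomials. It is therefore enough to check the conditions on $\xi=e^a$, $\eta=e^b$ and $\zeta=e^d$.

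(1) Taking $a=0$ or $b=0$ in \eqref{Yexp} gives $Y(1,z)e^b=e^b$ and $Y(e^a,z)1=\exp(e^{zD}a)=e^{zD}e^a$. In particular, $\mathcal D=D$.

(2) By \eqref{tauT} we have $\Sc=1+O(h)$. Unitarity follows from $\tau(b,a)_z=-\tau(a,b)_{-z}$. The Yang--Baxter equation holds because its three operators multiply $e^a\ot e^b\ot e^d$ by scalars.

(3) By \eqref{taylor} we have $\tau(e^{tD}a,b)_z=\tau(a,b)_{z+t}$. Hence $\Sc(z)(e^{tD}\ot1)=(e^{tD}\ot1)\Sc(z+t)$, and the coefficient of $t$ is the shift condition.

(4) Both sides send $e^a\ot e^b\ot e^d$ to a scalar multiple of $Y(e^a,z_2)e^b\ot e^d$. The scalars agree since
$$
\tau(e^{z_2D}a+b,d)_{z_1}=\tau(a,d)_{z_1+z_2}+\tau(b,d)_{z_1}.
$$

(5) Let $F(z_1,z_2)=\exp(e^{z_1D}a+e^{z_2D}b+d)$, a power series in $z_1,z_2$. Two applications of \eqref{Yexp}, together with \eqref{taylor}, give
\begin{align}
Y(e^a,z_1)Y(e^b,z_2)e^d&=e^{\pr{a}{b}_{z_1-z_2}}\,e^{\pr{a}{d}_{z_1}}\,e^{\pr{b}{d}_{z_2}}\,F(z_1,z_2),\label{product}\\
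Y(Y(e^a,z_0)e^b,z_2)e^d&=e^{\pr{a}{b}_{z_0}}\,e^{\pr{a}{d}_{z_2+z_0}}\,e^{\pr{b}{d}_{z_2}}\,F(z_0+z_2,z_2).\label{iterate}
\end{align}
For $z_1=z_0+z_2$, the right-hand sides differ only in the second factor, which is $e^{\pr{a}{d}_{z_0+z_2}}$ in \eqref{product} and $e^{\pr{a}{d}_{z_2+z_0}}$ in \eqref{iterate}. The product of the other factors lies in $\hp((z_0,z_2))_h$. Thus weak associativity holds for any $s$ such that $z^se^{\pr{a}{d}_z}$ is a polynomial in $z$ modulo $h^k$. Such $s$ exists because the pairing takes values in $\CC[z^{-1}][[h]]$ and the exponential is a finite sum.

(6) By \eqref{Sexp}, inserting $\Sc(z_1-z_2)$ replaces the first factor of \eqref{product} by $e^{\pr{b}{a}_{-z_1+z_2}}$. Exchanging $(a,z_1)$ and $(b,z_2)$ in \eqref{product} replaces it by $e^{\pr{b}{a}_{z_2-z_1}}$. In both cases the product of the other factors, which lies in $\hp((z_1,z_2))_h$, is unchanged. Thus $\Sc$-locality holds for any $r$ such that $z^re^{\pr{b}{a}_z}$ is a polynomial in $z$ modulo $h^k$, and this choice does not depend on $d$.
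\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\section{Quantum Heisenberg algebra}\label{sec3}

In Subsection \ref{subsec31}, we state the equivalence of modules found in \cite{BK}. In Subsection \ref{subsec32}, we prove it by using exponentials once more.

\subsection{Modules for \texorpdfstring{$\hh(C)$}{H(C)} and \texorpdfstring{$\Vh$}{VH(c)}}\label{subsec31}

Let $s_{ij}(u,c)$ be the coefficient of $e_{ii}\ot e_{jj}$ in \eqref{sofu}. The $h$-adically complete algebra $\hh(C)$ is generated by a central element $C$ and the coefficients of the series $y^i(u)=\sum_{r\in\ZZ}y_i^{(r)}u^{-r-1}$, $i=1,\ldots,N$, with the relations
\begin{gather}
y^i(u)y^j(v)+s_{ij}(u-v,C)=y^j(v)y^i(u)+s_{ij}(v-u,C),\label{rel1}\\
y^1(u)+\ldots+y^N(u)=0.\label{rel2}
\end{gather}
A {\em restricted $\hh(C)$-module of level $c$} is a topologically free $\CC[[h]]$-module $W$ with series $y^i(u)\in\Hom(W,W((u))_h)$ which satisfy these relations for $C=c$. On such a module, define $y_{[n]}$ by \eqref{normaln}, with $x(u)$ replaced by $\sum_ie_{ii}\ot y^i(u)$ and $S$ by $\diag S$. Here $\diag$ keeps only the entries $e_{i_1i_1}\ot e_{i_2i_2}\ot\cdots$ of a matrix.

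Let $L'\subset L$ be the span of all $x_{ii}^{(-r)}$. As $DL'\subset L'$, formulae \eqref{Yexp} and \eqref{Sexp} show that $\Vh=\Sym(L')[[h]]$ is a quantum vertex subalgebra of $\hp$. With $\delta(z)=\sum_{r\in\ZZ}z^r$, write
$$
\delta_1=z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big),\qquad
\delta_2=z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big),\qquad
\delta_3=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big).
$$
As in \cite[Def.~3.5]{BK}, a {\em $\Vh$-module} is a topologically free $\CC[[h]]$-module $W$ with a $\CC[[h]]$-module map $Y_W(z)\colon\Vh\ot W\to W((z))_h$ such that $Y_W(\vac,z)=1$ and the {\em $\Sc$-Jacobi identity}
\begin{align}
&\delta_1\,Y_W(\xi,z_1)Y_W(\eta,z_2)w-\delta_2\,Y_W(z_2)(1\ot Y_W(z_1))\big(\Sc(-z_0)(\eta\ot\xi)\ot w\big)\nonumber\\
&\qquad=\delta_3\,Y_W(Y(\xi,z_0)\eta,z_2)w\label{jacobi}
\end{align}
holds for all $\xi,\eta\in\Vh$ and $w\in W$. For both kinds of modules, a {\em submodule} means a $\CC[[h]]$-submodule which is itself a module of that kind under the inherited action.

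\begin{thm}[{\cite[Thms.~3.7, 3.8]{BK}}]\label{modthm}
Let $W$ be a topologically free $\CC[[h]]$-module. The formula $y^i(z)=Y_W(x_{ii}^{(-1)},z)$ gives a bijection from the $\Vh$-module structures on $W$ to the restricted level $c$ $\hh(C)$-module structures on $W$. Its inverse is determined by
\begin{equation}\label{modmap}
Y_W\big(\diag(x_1^+(u_1)\cdots x_n^+(u_n)),z\big)=y_{[n]}(z+u_1,\ldots,z+u_n).
\end{equation}
Corresponding structures have the same submodules, so one is irreducible if and only if the other is.
\end{thm}

\subsection{A proof of Theorem \ref{modthm}}\label{subsec32}

We need the following standard identities \cite[Sect.~2.3]{LL}, where $f$ is a Laurent polynomial and $X$ is a series whose powers of $z_1$ and $z_2$ are bounded below:
\begin{gather}
\delta_1f(z_0)=\delta_1f(z_1-z_2),\qquad\delta_2f(-z_0)=\delta_2f(z_2-z_1),\label{delta1}\\
\delta_1-\delta_2=\delta_3,\qquad\delta_3X(z_1,z_2)=\delta_3X(z_2+z_0,z_2),\qquad\Res_{z_1}\delta_3=1.\label{delta2}
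\end{gather}
We apply them modulo each power of $h$. In this subsection, $a$ and $b$ are formed from vectors of $L'$.

\begin{lem}\label{jaclem}
Let $Y_W(z)\colon\Vh\ot W\to W((z))_h$ be a $\CC[[h]]$-module map and set
$$
X_{a,b}(z_1,z_2)=e^{-\pr{a}{b}_{z_1-z_2}}\,Y_W(e^a,z_1)Y_W(e^b,z_2).
$$
Then \eqref{jacobi} holds if and only if for all $a,b$ we have
\begin{align}
X_{a,b}(z_1,z_2)&=X_{b,a}(z_2,z_1),\label{condA}\\
X_{a,b}(z_2+z_0,z_2)&=Y_W\big(\exp(e^{z_0D}a+b),z_2\big).\label{condB}
\end{align}
\end{lem}

\begin{proof}
Note that \eqref{condA} places $X_{a,b}$ in $\Hom(W,W((z_1,z_2))_h)$, so that \eqref{condB} makes sense. It suffices to consider \eqref{jacobi} for $\xi=e^a$ and $\eta=e^b$. Divide it by $e^{\pr{a}{b}_{z_0}}$, which is an invertible Laurent polynomial modulo each power of $h$. By \eqref{Yexp}, \eqref{Sexp} and \eqref{delta1}, we obtain the equivalent identity
$$
\delta_1X_{a,b}(z_1,z_2)-\delta_2X_{b,a}(z_2,z_1)=\delta_3\,Y_W\big(\exp(e^{z_0D}a+b),z_2\big).
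$$
The right-hand side has no negative powers of $z_0$, so taking $\Res_{z_0}$ gives \eqref{condA}. Once \eqref{condA} holds, the identity is equivalent to \eqref{condB} by \eqref{delta2}.
\end{proof}

Let $W$ be a $\Vh$-module. For $a=\ep_1x_{ii}^{(-1)}$ and $b=\ep_2x_{jj}^{(-1)}$, the coefficient of $\ep_1\ep_2$ in \eqref{condA} is relation \eqref{rel1} with $C=c$. Relation \eqref{rel2} holds since $\sum_ix_{ii}^{(-1)}=0$. Moreover, the series $y^i(z)$ determine $Y_W$. Indeed, \eqref{condB} with $b=0$ gives $Y_W(x_{ii}^+(z_0),z)=y^i(z+z_0)$, which determines $Y_W$ on $L'$. At $z_0=0$, \eqref{condB} expresses $Y_W(e^{a+b},z)$ through the vertex operators of $e^a$ and $e^b$, and we conclude by induction on the number of parameters.

Conversely, let $W$ be a restricted $\hh(C)$-module of level $c$. By \eqref{rel2}, there is a linear map $g\mapsto g(t)$ on $L'$ which sends $D^rx_{ii}^{(-1)}$ to the $r$-th derivative of $y^i(t)$. Differentiating \eqref{rel1} we get, for all $g_1,g_2\in L'$,
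$$
g_1(t_1)g_2(t_2)-\pr{g_1}{g_2}_{t_1-t_2}=g_2(t_2)g_1(t_1)-\pr{g_2}{g_1}_{t_2-t_1}.
$$
For $a=\sum_{p=1}^n\ep_pg_p$ with $g_p\in L'$, define an operator series $E_a(t_1,\ldots,t_n)$ on $W$ by formula \eqref{E}. The last relation says that $E_a$ is unchanged when two adjacent triples $(\ep_p,g_p,t_p)$ are exchanged, so $E_a$ is symmetric in all of them. For $w\in W$, the powers of $t_n$ in $E_aw$ are bounded below modulo each $h^k$. By symmetry, the same holds for every $t_p$, that is, $E_aw\in W((t_1,\ldots,t_n))_h$. Hence, as in Lemma \ref{deflem}, we can define $Y_W$ by
$$
Y_W(e^a,z)=E_a(z,\ldots,z),
$$
and then $Y_W(\vac,z)=1$. The series $E_{a+b}$ differs from $E_aE_b$ only by the scalar factors in \eqref{E} which pair an index of $a$ with an index of $b$. Setting the variables of $a$ equal to $z_1$ and those of $b$ equal to $z_2$, we find
$$
X_{a,b}(z_1,z_2)=E_{a+b}(z_1,\ldots,z_1,z_2,\ldots,z_2).
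$$
Thus \eqref{condA} follows from the symmetry of $E_{a+b}$. By Taylor's formula, replacing $g_p$ by $e^{uD}g_p$ in \eqref{E} has the same effect as replacing $t_p$ by $t_p+u$. This gives both \eqref{condB} and \eqref{modmap}. By Lemma \ref{jaclem}, $W$ is a $\Vh$-module, and $Y_W(x_{ii}^{(-1)},z)=y^i(z)$ by construction.

Finally, both constructions commute with the inclusion of a submodule, since $\CC[[h]]$-module maps are $h$-adically continuous. Hence the two structures have the same submodules.\qed

\end{document}
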